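\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stability of Gapless Time-Reversal Symmetry Breaking Superconductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a superconductor with $d+id$ and $d-id$ order in alternate
layers can be both gapless and a ground state of weak-coupling BCS theory.
The known nodal state of a bilayer is shown to be unstable. For an infinite
stack we find the energy in closed form. If the pair interaction favors
alternation strongly enough, a nodal state is the unique ground state in a
window of couplings that is open for every nonzero interlayer hopping. For
weak hopping the window is $\pi/8\le t_\perp/m_0<1/2$, where $m_0$ is the
gap of an isolated layer. The low-energy density of states in this phase
has exactly the slope of a pure $d$-wave superconductor.
\end{abstract}

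\maketitle

A plane with the order parameter $d_{x^2-y^2}+id_{xy}$ violates
time-reversal symmetry ${\cal T}$ and has a full gap. Tikofsky and Bailey
showed that ${\cal T}$-violation can nevertheless coexist with nodes
\cite{TB}. They gave the $d_{xy}$ component opposite signs in two planes and
found that enough interlayer hopping or pairing closes the gap, so that the
spectrum resembles that of a bilayer with a real order parameter
\cite{Kuboki}. Their order parameter was postulated, and their criterion
does not say whether any interaction produces it. This matters because the
alternating component pairs bonding with antibonding electrons, and gapless
interband pairing is often unstable \cite{Sarma,Forbes}. Other gapless
${\cal T}$-violating states have since been found. Multiband superconductors
can have Bogoliubov Fermi surfaces \cite{ABT,Kanasugi}, and mean-field
calculations find these stable in spin-$3/2$ models
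\cite{Menke,Bhattacharya}. Twisted nodal superconductors break ${\cal T}$
spontaneously \cite{Can,Volkov}, and a self-consistent trilayer with
alternating twist stays gapless because one monolayer sector decouples
\cite{Tummuru}. To our knowledge, the stability of the state of
Ref.~\cite{TB} has remained undecided. In this Letter we decide it at zero
temperature. We prove that the nodal bilayer is not even a local minimum of
the energy. We then solve the infinite stack at arbitrary ratio of hopping
to gap, and find the necessary and sufficient condition for a nodal
${\cal T}$-violating minimum with a two-layer cell. Finally we prove that,
for strong enough interlayer pair coupling, no stacking of any period has a
lower energy.

Let us first define the model. Let $\xi$ be the in-plane energy measured
from the Fermi level, and let $\langle\cdots\rangle$ be the Fermi surface
average weighted by the density of states. The smooth real form factors $f$
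and $g$ have $d_{x^2-y^2}$ and $d_{xy}$ symmetry. The zeros of $f$ are
simple and lie at symmetry-related points on the diagonals, where we set
$|g|=1$. The Fermi surface also crosses a mirror line on which $g=0$. We
write the order parameter of layer $j$ as
\begin{equation}
\Delta_j=a_jf+(-1)^jb_jg ,\qquad \psi_j=(a_j,b_j)\in\mathbb{C}^2 .
\end{equation}
The alternating $d\pm id$ state is the constant sequence
$\psi_j=(\Delta,im)$, with $\Delta,m>0$. In Nambu notation the Hamiltonian
has the blocks
\begin{equation}
H_{jj}=\begin{pmatrix}\xi&\Delta_j\\ \Delta_j^*&-\xi\end{pmatrix},
\qquad H_{j,j\pm1}=t_\perp\tau_3 .
\end{equation}
The hopping $t_\perp>0$ may be any smooth function on the Fermi surface with
the symmetry of the lattice. In units of the density of states per spin, the
BCS energy per layer of a periodic sequence is
\begin{align}
e[\psi]&=\overline{|a_j|^2/\lambda_1+|b_j|^2/\lambda_2+Jd_j^2}-\phi[\psi],
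\qquad d_j=|\psi_j-\psi_{j-1}|, \label{energy}\\
\phi[\psi]&=\Big\langle\int_{-W}^{W}d\xi\;
\tfrac12\,{\rm tr}\,(|H|-|H_0|)\Big\rangle . \label{phi}
\end{align}
The bar is an average over layers, tr is the trace per layer, and $H_0$ is
the normal-state Hamiltonian. The quadratic form in Eq.~(\ref{energy}) is
the inverse of a pair attraction that decays exponentially with layer
separation. The coupling $J\ge0$ favors equal $d_{x^2-y^2}$ and opposite
$d_{xy}$ amplitudes in neighboring layers. It represents the preference for
opposite chiralities that Ref.~\cite{TB} took from Rojo and Leggett
\cite{Rojo}. We work in the weak-coupling limit $W\to\infty$, holding fixed
the scales $\Delta_1$ and $\Delta_2$ defined by
\begin{equation}
1/\lambda_1=\langle f^2\rangle\ln(2W/\Delta_1),\qquad
1/\lambda_2=\langle g^2\rangle\ln(2W/\Delta_2).
\end{equation}

We begin with the bilayer of Ref.~\cite{TB}. Its planes have order
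parameters $y\pm i\mu$, with $y=\Delta f$ and $\mu=mg$. They are coupled by
a constant hopping $t_\perp$ and a constant real interlayer pairing
$\Delta_\perp$. With $u^2=t_\perp^2+\Delta_\perp^2>0$, the spectrum found
there can be written as
\begin{equation}
\label{bilayer}
E_\pm^2=\Big(\frac{t_\perp y-\Delta_\perp\xi}{u}\Big)^2+
\Bigg[\sqrt{\Big(\frac{t_\perp\xi+\Delta_\perp y}{u}\Big)^2+\mu^2}
\pm u\Bigg]^2 .
\end{equation}
For the bilayer only, we need a condition on the form factors. Let $n$ be
the probability density of $|f|$ on the Fermi surface. We require that
$g^2=\Gamma(f^2)$, where $\Gamma$ is convex and decreases from $1$ to $0$ on
$0\le f^2\le F_{\max}$, and that $ng^2$ be a nonincreasing function of
$|f|$. For a circular Fermi surface this holds with $\Gamma=1-f^2$ and
$n\propto1/|g|$. It also holds for the band used in Ref.~\cite{TB}, at any
filling other than the van Hove point. There $f=\cos k_x-\cos k_y$ and
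$g\propto\sin k_x\sin k_y$, and on the surface $\cos k_x+\cos k_y=2p$ we
have
\begin{equation}
g^2\propto[(1-p)^2-f^2/4]\,[(1+p)^2-f^2/4],\qquad n\propto 1/|g| .
\end{equation}

If $\Delta_\perp=0$, Eq.~(\ref{bilayer}) has a zero exactly when $m\le u$.
Otherwise a zero requires $y^2/\Delta_\perp^2+\mu^2/u^2=1$. We take the
in-plane pairing to dominate, in the sense that
$\Delta_\perp^2|\Gamma'(0)|<\Delta^2$. For a circle this reads
$|\Delta_\perp|<\Delta$. Since $\Gamma(f^2)\ge1-|\Gamma'(0)|f^2$, nodes then
again exist exactly when $m\le u$. This is the criterion of Ref.~\cite{TB}.

Now vary $m$ at fixed $\Delta$ and $\Delta_\perp$. The interaction energy is
linear in $m^2$. The quasiparticle energy per layer is
$-\langle\int d\xi\,A\rangle$, where $A=(E_++E_-)/2\ge u$. By
Eq.~(\ref{bilayer}), $E_\pm$ are the distances from a point in a plane to
two foci a distance $2u$ apart. For $x>u$ the condition $A<x$ therefore
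describes the interior of an ellipse,
\begin{equation}
\frac{(t_\perp\xi+\Delta_\perp y)^2/u^2+\mu^2}{x^2}
+\frac{(t_\perp y-\Delta_\perp\xi)^2/u^2}{x^2-u^2}<1 .
\end{equation}
Completing the square, the values of $\xi$ that satisfy it fill an interval
of length
\begin{equation}
\ell(x)=2x\sqrt{\frac{x^2-u^2}{x^2-t_\perp^2}}\,
\Big[1-\frac{y^2}{x^2-t_\perp^2}-\frac{\mu^2}{x^2}\Big]_+^{1/2},
\end{equation}
where $[z]_+=\max(z,0)$. We have $\int d\xi\,[W-A]_+=\int_u^W\ell\,dx$ and
$A=|\xi|+O(1/|\xi|)$, so
\begin{equation}
\label{slices}
-\Big\langle\int_{-W}^Wd\xi\,A\Big\rangle
=-2W^2+\int_u^Wdx\,\langle\ell(x)\rangle+o(1).
\end{equation}

Each $\langle\ell(x)\rangle$ is a concave function of $m^2$ for $m\le u$. To
see this, put $\beta=\Delta^2/(x^2-t_\perp^2)$ and $\kappa=m^2/x^2<1$. Up to
a positive factor independent of $m$, $\langle\ell\rangle$ equals
\begin{equation}
I(\kappa)=\big\langle[P(f^2)]_+^{1/2}\big\rangle,\qquad
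P(F)=1-\beta F-\kappa\Gamma(F).
\end{equation}
The function $P$ is concave in $F$, with $P(0)>0$ and
$P(F_{\max})=1-\beta F_{\max}$. If $\beta F_{\max}\le1$, as happens for all
large $x$, then $P$ is nonnegative throughout and $I$ is strictly concave.
If $\beta F_{\max}>1$, then $P$ has one simple zero $F_0$, which decreases
as $\kappa$ grows. In that case we factor
\begin{equation}
P(F)=(F_0-F)\,S,\qquad
S=\beta-\kappa\,\frac{\Gamma(F)-\Gamma(F_0)}{F_0-F}>0 ,
\end{equation}
and substitute $|f|=\sqrt{F_0}\sin\alpha$ to obtain
\begin{equation}
-I'(\kappa)=\frac12\int_0^{\pi/2}d\alpha\,\frac{ng^2}{\sqrt S}.
\end{equation}
As $\kappa$ grows at fixed $\alpha$, both $F$ and $F_0$ decrease. The factor
$ng^2$ then cannot decrease. The difference quotient in $S$ is nonnegative,
and by convexity of $\Gamma$ it cannot decrease either. Hence $-I'$ is
nondecreasing, and $I$ is concave.

By Eq.~(\ref{slices}), the total energy is strictly concave in $m^2$ on
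$0\le m\le u$, so it has no local minimum with $0<m<u$. The energy is
differentiable at $m=u$, and a stationary point there lies above its
neighbors at smaller $m$. We conclude that \emph{the gapless
${\cal T}$-violating bilayer is never a local minimum of the energy,
whatever the coupling constants}. Within this family of states,
${\cal T}$-violation can only set in by a jump to a fully gapped state.

Let us now turn to the infinite stack, where hopping alone suffices and we
include no interlayer pairing. Consider any order parameter with a two-layer
cell, $\Delta_j=\Delta_++(-1)^j\Delta_-$. It couples $k_z$ only to
$k_z+\pi$, so the stack splits into bilayers with hopping
\begin{equation}
t=w\cos k_z,\qquad w=2t_\perp .
\end{equation}
The same reduction is used for twisted multilayers in Ref.~\cite{Tummuru}.
Write $y=|\Delta_+|$, $\mu=|\Delta_-|$, $q={\rm Re}\,\Delta_+^*\Delta_-$,
$r^2=\xi^2+\mu^2$ and $B=r^2+y^2+t^2$. The non-scalar terms in the square of
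the $4\times4$ Hamiltonian anticommute with one another, which gives
\begin{align}
E_\pm^2&=B\pm2\sqrt{t^2r^2+q^2}, \label{spec}\\
(E_++E_-)^2&=2B+2\sqrt{B^2-4t^2r^2-4q^2}. \label{sum}
\end{align}
At fixed $y$ and $\mu$, the energy gain is thus largest when $q=0$, and only
then. Let $G(y,\mu)$ be this largest gain, that is, the quantity inside the
brackets of Eq.~(\ref{phi}) at $q=0$.

We can calculate $G$ exactly. Take $y>0$; the case $y=0$ follows by
continuity. With $\rho^2=\omega^2+y^2$, we have at $q=0$
\begin{equation}
(\omega^2+E_+^2)(\omega^2+E_-^2)=|\xi^2+\mu^2+(\rho-it)^2|^2 .
\end{equation}
The identity $\pi|E|=\int_0^\infty d\omega\,\ln(1+E^2/\omega^2)$ then gives
\begin{equation}
\frac{\partial}{\partial\mu^2}\frac{E_++E_-}{2}
=\frac1\pi\int_0^\infty d\omega\;
{\rm Re}\,\frac{1}{\xi^2+\mu^2+(\rho-it)^2}.
\end{equation}
We subtract $1/(\xi^2+\omega^2+M^2)$ from the integrand, with any $M>0$. The
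difference is absolutely integrable in the $(\xi,\omega)$ plane, so we may
integrate over $\xi$ first:
\begin{equation}
\label{dG}
\frac{\partial G}{\partial\mu^2}=\ln\frac{2W}{M}+\int_0^\infty d\omega
\Big[\int_0^{2\pi}\frac{dk_z}{2\pi}\,
{\rm Re}\,\frac{1}{\sqrt{\mu^2+(\rho-it)^2}}
-\frac{1}{\sqrt{\omega^2+M^2}}\Big].
\end{equation}
For ${\rm Re}\,z>0$ one has
$(\mu^2+z^2)^{-1/2}=\int_0^\infty e^{-zx}J_0(\mu x)\,dx$, where $J_0$ is the
Bessel function. This formula and the addition theorem for $J_0$ turn the
$k_z$ average into
\begin{equation}
\int_0^\infty dx\,e^{-\rho x}J_0(\mu x)J_0(wx)
=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,
\frac{1}{\sqrt{\rho^2+|\mu+we^{i\alpha}|^2}} .
\end{equation}
The $\omega$ integral in Eq.~(\ref{dG}) is now elementary. It yields
$\partial G/\partial\mu^2=\ln(2W/\sqrt{s+w^2})$, where $s$ is defined by
\begin{align}
\ln(s+w^2)&=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,
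\ln\big(y^2+|\mu+we^{i\alpha}|^2\big) \label{ring}\\
&=2\ln\frac{\sqrt{y^2+(\mu+w)^2}+\sqrt{y^2+(\mu-w)^2}}{2}. \nonumber
\end{align}
The last form says that $(\mu,y)$ lies on the ellipse with foci $(\pm w,0)$
and semiminor axis $\sqrt s$. Thus $s$ is the positive root of
\begin{equation}
\label{ellipse}
\frac{y^2}{s}+\frac{\mu^2}{s+w^2}=1 ,
\end{equation}
and $y^2\le s\le y^2+\mu^2$. It follows that
\begin{equation}
\label{G}
G(y,\mu)=\inf_{s>0}\Big[\,y^2\ln\frac{2W}{\sqrt s}
+\mu^2\ln\frac{2W}{\sqrt{s+w^2}}+\frac s2\,\Big].
\end{equation}
Indeed, the bracket is convex in $s$ and is stationary at the root of
Eq.~(\ref{ellipse}), so the two sides have the same derivative with respect
to $\mu^2$. At $\mu=0$ the hopping merely shifts $\xi$, and both sides equal
the BCS value $y^2\ln(2W/y)+y^2/2$.

Equation~(\ref{G}) gives the energy of the state $(\Delta,im)$ as a function
of $X=\Delta^2$ and $Y=m^2$,
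\begin{equation}
\label{v}
v(X,Y)=\frac12\Big\langle\sup_{s>0}\Big[Xf^2\ln\frac{s}{\Delta_1^2}
+Yg^2\ln\frac{s+w^2}{\Delta_2^2}-s\Big]\Big\rangle .
\end{equation}
This is a supremum of linear functions. It is therefore convex, whereas the
energy of the nodal bilayer is concave in $Y$. Choosing a large constant $s$
shows that $v$ grows faster than linearly. Its derivatives are
\begin{equation}
\label{gap}
\partial_Xv=\tfrac12\big\langle f^2\ln(s/\Delta_1^2)\big\rangle,\qquad
\partial_Yv=\tfrac12\big\langle g^2\ln[(s+w^2)/\Delta_2^2]\big\rangle,
\end{equation}
with $s$ taken from Eq.~(\ref{ellipse}). For $X,Y>0$ its second differential
is
\begin{equation}
\label{hess}
d^2v=\frac12\Big\langle
\frac{[\,\sigma\,dX/X+(1-\sigma)\,dY/Y\,]^2}{\sigma/s+(1-\sigma)/(s+w^2)}
\Big\rangle,\qquad \sigma=\frac{Xf^2}{s}.
\end{equation}
We have $\sigma=1$ where $g=0$ and $\sigma<1$ where $g\ne0$. Since $\sigma$
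is not constant, Eq.~(\ref{hess}) is positive definite. As $X\to0$, $s$
tends to zero in a neighborhood of each zero of $g$, so
$\partial_Xv\to-\infty$. For each $m\ge0$ the equation $\partial_Xv=0$
therefore has exactly one solution $\Delta(m)>0$. At that solution we define
$\Lambda(m)$ by
\begin{equation}
\label{Lambda}
\langle g^2\rangle\ln\Lambda(m)^2=\langle g^2\ln(s+w^2)\rangle .
\end{equation}
The derivative of $\min_Xv$ with respect to $Y$ is
$\langle g^2\rangle\ln(\Lambda/\Delta_2)$. By Eq.~(\ref{hess}) and the
growth of $v$, $\Lambda(m)$ is continuous, strictly increasing and
unbounded. Hence $v$ has a unique minimum. It lies at $m=0$ if
$\Delta_2\le\Lambda(0)$, and otherwise at the root of
$\Lambda(m)=\Delta_2$. By Eqs.~(\ref{v}) and (\ref{gap}), its value is
\begin{equation}
e_*=-\tfrac12\langle s_*\rangle ,
\end{equation}
where $s_*$ denotes $s$ at the minimum.

We may compare this state with every other state that has a two-layer cell.
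Let $\psi_j=(a,b)+(-1)^j(a',b')$, so that $\Delta_+=af+b'g$ and
$\Delta_-=a'f+bg$. We bound $\phi$ by $\langle G\rangle$ and insert $s=s_*$
in Eq.~(\ref{G}). The cross terms are proportional to $fg$ and average to
zero by mirror symmetry. Using $\partial_Xv=0$ and $\partial_Yv\ge0$ at the
minimum, we find
\begin{equation}
\label{J2}
e[\psi]\ge e_*+4J|a'|^2+4(J-J_2)|b'|^2,\qquad
J_2=\tfrac18\big\langle g^2\ln(1+w^2/s_*)\big\rangle .
\end{equation}
If $J>J_2$, then $e=e_*$ requires $a'=b'=0$. Equation~(\ref{sum}) next
requires ${\rm Re}\,a^*b=0$, and the uniqueness of the minimum of $v$ fixes
$|a|$ and $|b|$. The minimum is therefore unique up to an overall phase and
time reversal. The coupling needed is small when the hopping is weak. For a
circle with constant $w$, the bound $s_*\ge\Delta^2f^2$ gives
$J_2\le w/4\Delta$. Some coupling is necessary, however. At $J=0$ the
uniform $d+id$ state with the same amplitudes gains $G$ evaluated at $w=0$,
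which is larger.

By Eq.~(\ref{spec}), the alternating state has $E_-^2=y^2+(r-|t|)^2$. Its
nodes lie at
\begin{equation}
f=0,\qquad \xi^2+m^2=w_0^2\cos^2k_z ,
\end{equation}
where $w_0$ is the value of $2t_\perp$ on the diagonals. They form closed
loops for $0<m<w_0$ and disappear for $m>w_0$. Thus, \emph{for $J>J_2$, the
lowest state with a two-layer cell is gapless and violates ${\cal T}$ if and
only if}
\begin{equation}
\label{window}
\Lambda(0)<\Delta_2\le\Lambda(w_0).
\end{equation}
\emph{This window is open for every $w_0>0$.} Below it the state is pure
$d_{x^2-y^2}$, and above it the state is fully gapped. The order parameter
is continuous at both boundaries. The stack is an average over bilayers, and
those with $|t|<m$ are gapped. Equation~(\ref{G}) shows that they always
outweigh the unstable gapless ones.

The window becomes independent of the band structure when the hopping is
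weak. Let $w$ and $m$ be of the same order and small compared with
$\Delta_0=\Delta(0)$. The equation $\partial_Xv=0$ and the bounds
$y^2\le s\le y^2+\mu^2$ give $\ln(\Delta/\Delta_0)=O(m^2/\Delta_0^2)$. We
insert Eq.~(\ref{ring}) in Eq.~(\ref{Lambda}) and subtract
$\langle g^2\ln y^2\rangle$. To leading order the remainder comes from the
neighborhoods of the zeros of $f$, where we use
$\int dy\,\ln(1+c^2/y^2)=2\pi|c|$. The result is
\begin{equation}
\ln\Lambda(m)=\frac{\langle g^2\ln|\Delta_0f|\rangle}{\langle g^2\rangle}
+\frac{K}{\Delta_0}\int_0^{2\pi}\frac{d\alpha}{2\pi}\,|m+w_0e^{i\alpha}|
+o\Big(\frac{w_0}{\Delta_0}\Big),
\end{equation}
where $K>0$ depends only on the Fermi surface and the form factors. Let
$m_0$ be the $d_{xy}$ amplitude, and hence the gap, of an isolated layer
with the same $\lambda_1$ and $\lambda_2$. It is given by the same expansion
with $w=0$. To leading order the gap equation is therefore
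\begin{equation}
m_0=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,|m+w_0e^{i\alpha}| .
\end{equation}
The right side equals $w_0$ at $m=0$ and $4w_0/\pi$ at $m=w_0$. With
$t_\perp$ evaluated on the diagonals, Eq.~(\ref{window}) becomes
\begin{equation}
\label{universal}
\frac{\pi}{8}\le\frac{t_\perp}{m_0}<\frac12 .
\end{equation}
There is thus an upper limit on the hopping as well as a lower one. Stronger
hopping restores ${\cal T}$.

The nodes have a further property that holds at any $w/\Delta$. The
quasiparticle energies are $\sqrt{y^2+\zeta^2}$, where $\zeta=r-w\cos k_z$
and $k_z$ runs over a full period. After integration over $\xi$ and $k_z$,
the density of $\zeta$ at $\zeta=0$ is
\begin{equation}
\frac1\pi\int_{\xi^2<w^2-\mu^2}\frac{d\xi}{\sqrt{w^2-\mu^2-\xi^2}}=1
\qquad(\mu<w).
\end{equation}
For $0<\mu<w$ this density is continuous near $\zeta=0$. In a pure $d$-wave
state the corresponding density is identically one. Hence, \emph{for all
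$m<w_0$, the density of states at low energy is linear, with exactly the
slope of a pure $d_{x^2-y^2}$ superconductor of amplitude $\Delta$}. The
leading $T^2$ term in the specific heat cannot distinguish the two.

It remains to remove the restriction to a two-layer cell. A longer period
might allow the stack to separate into gapped and ${\cal T}$-symmetric
regions, or to form a spiral. Suppose that $m>0$. Let $\psi_*=(\Delta,im)$,
let ${\cal M}$ consist of the two circles obtained from $(\Delta,\pm im)$ by
an overall phase, and let $\eta_j$ be the distance from $\psi_j$ to
${\cal M}$. We will show that \emph{there are constants $c>0$ and
$J_*<\infty$, independent of the period, such that every periodic sequence
satisfies}
\begin{equation}
\label{global}
e[\psi]\ge e_*+c\,\overline{\eta_j^2}+(J-J_*)\,\overline{d_j^2}.
\end{equation}
For $J>J_*$ the alternating state is then the only minimum, up to phase and
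time reversal.

We write $e(\psi)$ and $\phi(\psi)$ for the values on a constant sequence.
The function $e(\psi)$ is continuous, exceeds $e_*$ off ${\cal M}$, and
grows faster than $|\psi|^2$. Near ${\cal M}$ it rises quadratically in the
amplitudes by Eq.~(\ref{hess}), and in the relative phase by
Eq.~(\ref{sum}). So for some $c>0$
\begin{equation}
\label{coercive}
e(\psi_j)\ge e_*+2c\,\eta_j^2 .
\end{equation}
We must compare $\phi[\psi]$ with $\overline{\phi(\psi_j)}$. To do so we
write
\begin{equation}
\phi=\frac1\pi\int_0^\infty d\omega\,\Big\langle\int d\xi\;
{\rm tr}\,\big(\ln|i\omega-H|-\ln|i\omega-H_0|\big)\Big\rangle
\end{equation}
and split it into parts $\phi_>$ and $\phi_<$ from $\omega>\delta$ and
$\omega<\delta$. Each part is invariant under an overall phase, complex
conjugation, reversal of the sequence, and translation by one layer. For the
last of these we use the mirror that sends $g$ to $-g$. Below,
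$R=(i\omega-H)^{-1}$ and $\hat w=\max w$. The constants $C$ and $C_\delta$
do not depend on $\psi$, its period, or $W$, and only $C_\delta$ depends on
$\delta$.

Consider first $\omega>\delta$. We use the argument of Combes and Thomas
\cite{CT}. Choose $\nu>0$ with $\hat w(e^\nu-1)\le\delta/2$. Conjugation by
$e^{\pm\nu j}$ changes $H$ by at most $\delta/2$ in norm, so
$\|R_{ik}\|\le(2/\omega)e^{-\nu|i-k|}$. Let $T$ be the hopping part of $H$,
and let $R^0$ be the resolvent without hopping. It is diagonal in the layers
and has norm at most $(\omega^2+\xi^2)^{-1/2}$. From
$R=R^0+R^0TR^0+R^0TRTR^0$ we obtain
\begin{equation}
\|R_{ik}\|\le\frac{C_\delta\,e^{-\nu|i-k|}}{\omega^2+\xi^2}
\qquad(i\ne k).
\end{equation}
Let $\Phi$ be the total, rather than per-layer, value of $\phi_>$ for a
sequence with finitely many nonzero terms. Its mixed derivative with respect
to $\psi_i$ and $\psi_k$ is bounded by the integral of
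$C\|R_{ik}\|\,\|R_{ki}\|$. Hence, at every such sequence,
\begin{equation}
\label{mixed}
|\partial_i\partial_k\Phi|\le C_\delta\,e^{-\nu|i-k|}\qquad(i\ne k).
\end{equation}

We now use an approximate form of the reflection argument behind chessboard
estimates \cite{FILS}. Set $\psi_i=0$ for $i\le0$ and define
\begin{equation}
c_n(j)=\Phi(\ldots,\psi_{j-2},\psi_{j-1},
\underbrace{\psi_j,\ldots,\psi_j}_{n},\psi_{j-1},\psi_{j-2},\ldots).
\end{equation}
For $n\ge1$, place the repeated block at positions $1,\ldots,n$ and reflect
about the point $n/2$. The reflection changes only the entries at $-l$ and
$n+l$, with $l\ge0$, and changes each by an amount $d_{j-l}$. Making these
changes only on the right gives $c_{n-1}$. Making them only on the left
gives $c_{n+1}$, and making both gives $c_n$ again. The second difference of
$c_n$ is therefore a mixed difference of $\Phi$, and Eq.~(\ref{mixed}) gives
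\begin{equation}
|c_{n+1}+c_{n-1}-2c_n|\le C_\delta\sum_{l,l'\ge0}
e^{-\nu(n+l+l')}d_{j-l}\,d_{j-l'} .
\end{equation}
These terms are summable in $n$. So $c_{n+1}-c_n$ has a limit, which must be
$\lim c_n/n=\phi_>(\psi_j)$. Summing over $n$ and using the Schwarz
inequality,
\begin{equation}
|c_2(j)-c_0(j)-2\phi_>(\psi_j)|\le
C_\delta\sum_{l\ge0}e^{-\nu l}d_{j-l}^2 .
\end{equation}
Since $c_2(j)=c_0(j+1)$, the sum over $j=1,\ldots,N$ telescopes. Also
$c_0(1)=0$ and $c_2(N)/2N\to\phi_>[\psi]$. We obtain
\begin{equation}
\label{high}
\phi_>[\psi]\le\overline{\phi_>(\psi_j)}+C_\delta\,\overline{d_j^2}.
\end{equation}

Consider next $\omega<\delta$, where the nodes matter. Let $\epsilon$ stand
for any bound that tends to zero with $\delta$, uniformly in $\psi$. We need
two estimates. The first is that cutting or restoring one interlayer bond
changes the total low-frequency energy by at most $\epsilon$. A bond is a
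perturbation of rank four, so it changes $\ln|\det(i\omega-H)|$ by at most
$4\ln(1+\hat w/\omega)$. For $|\xi|>2\hat w$, the expansion in $T$ gives
$\|R_{j,j\pm1}\|\le C/\xi^2$, and the change is at most $C/\xi^2$.
Integration over $\xi$ and $\omega<\delta$ proves the estimate. An isolated
layer contributes at most $2\delta\langle|\Delta_j|\rangle$, so cutting all
bonds also shows that
\begin{equation}
\label{size}
|\phi_<(\psi)|\le\epsilon\,(1+|\psi|).
\end{equation}

The second estimate holds for constant $\psi$ in a small fixed neighborhood
of ${\cal M}$, chosen so that $q^2\le y^2\mu^2/2$. By Eq.~(\ref{spec}),
\begin{equation}
E_+^2E_-^2=(r^2-t^2-y^2)^2+4y^2r^2-4q^2 .
\end{equation}
This is at least half its value at $q=0$. Since $B\le E_+^2\le2B$, it
follows that $E_-^2\ge[y^2+(r-|t|)^2]/4$. The values of $\xi$ with
$|r-|t||<x$ have measure at most $C(\sqrt x+x)$, so
$\int d\xi\,(\omega^2+E_\pm^2)^{-1}\le C\rho^{-3/2}$. The zeros of $f$ are
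simple, so $\langle\rho^{-3/2}\rangle\le C\omega^{-1/2}$. Therefore
\begin{equation}
\label{HS}
\int_0^\delta d\omega\,\Big\langle\int d\xi\;{\rm tr}\,R^\dagger R
\Big\rangle\le C\sqrt\delta .
\end{equation}
This bounds the second derivatives of $\phi_<(\psi)$ by $\epsilon$ in the
neighborhood. Together with Eq.~(\ref{size}), it bounds the gradient by
$\epsilon$ as well. Using Taylor's theorem for small $\chi$ and
Eq.~(\ref{size}) otherwise, we have for every $\chi\in\mathbb{C}^2$
\begin{equation}
\label{taylor}
|\phi_<(\psi_*+\chi)-\phi_<(\psi_*)-\nabla\phi_<(\psi_*)\cdot\chi|
\le\epsilon|\chi|^2 .
\end{equation}

Given a periodic sequence, assign each $\psi_j$ to a nearest point of
${\cal M}$. On a bond where the assigned circle changes,
$\eta_{j-1}+\eta_j+d_j$ is at least the distance between the circles. The
density of such bonds is thus at most $C\,\overline{\eta_j^2+d_j^2}$. We cut
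them, complex conjugate the pieces assigned to the second circle, and
restore the bonds. Conjugation leaves the spectrum of a detached piece
unchanged, so $\phi_<$ changes by at most
$\epsilon\,\overline{\eta_j^2+d_j^2}$. The new sequence has the form
$e^{i\theta_j}(\psi_*+\chi_j)$ with $|\chi_j|=\eta_j$, and
$\phi_<(\psi_*+\chi_j)=\phi_<(\psi_j)$. The phase differences
$\vartheta_j=\theta_j-\theta_{j-1}$, reduced to $(-\pi,\pi]$, satisfy
\begin{equation}
\vartheta_j^2\le C(\eta_{j-1}^2+\eta_j^2+d_j^2).
\end{equation}
On uncut bonds this is the triangle inequality, and on cut bonds it holds
because the right side is bounded below.

A gauge transformation moves the phases onto the bonds, where the hopping
becomes $t_\perp\tau_3e^{i\vartheta_j\tau_3/2}$. The Hamiltonian is then
$H_*+V$. Here $H_*$ belongs to $\psi_*$, and $V$ has on-site terms of size
$\eta_j$ and bond terms of size $|\vartheta_j|$. The inequality
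$\ln x\le x-1$, applied to $(1-R_*V)^\dagger(1-R_*V)$, gives
\begin{equation}
{\rm tr}\ln|i\omega-H_*-V|-{\rm tr}\ln|i\omega-H_*|
\le-{\rm Re}\,{\rm tr}\,R_*V
+\tfrac12{\rm tr}\,V^\dagger R_*^\dagger R_*V .
\end{equation}
By Eq.~(\ref{HS}), the quadratic term integrates to at most
$\epsilon\,\overline{\eta_j^2+\vartheta_j^2}$. After the Fermi surface
average all layers of $H_*$ are equivalent, so the on-site part of the
linear term gives $\nabla\phi_<(\psi_*)\cdot\overline{\chi_j}$. Each bond
gives $A_1\sin(\vartheta_j/2)+A_2[1-\cos(\vartheta_j/2)]$, with the same
coefficients on all bonds. Reflection through a layer reverses $\vartheta$,
so $A_1=0$. We also have $|A_2|\le\epsilon$. This follows from the
$C/\xi^2$ bound for $|\xi|>2\hat w$, and from Eq.~(\ref{HS}) with
$\|R_{j,j\pm1}\|\le1+C\,{\rm tr}\,R^\dagger R$ elsewhere. Collecting these
terms and using Eq.~(\ref{taylor}), we obtain
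\begin{equation}
\label{low}
\phi_<[\psi]\le\overline{\phi_<(\psi_j)}
+\epsilon\,\overline{\eta_j^2+d_j^2}.
\end{equation}
Now fix $\delta$ so that $\epsilon\le c$. Equations~(\ref{energy}),
(\ref{coercive}), (\ref{high}) and (\ref{low}) then give Eq.~(\ref{global})
with $J_*=C_\delta+c$, which completes the proof.

In this Letter we have replaced a condition for nodes in an assumed order
parameter by a condition on the interactions. The gapless alternating state
is unstable in the bilayer for which it was proposed. In a three-dimensional
stack it is the ground state throughout the window of Eq.~(\ref{window}),
once $J$ is large enough. Several limitations remain. Our results are those
of clean, weak-coupling mean-field theory at zero temperature, with an order
parameter that is uniform in each plane and lies in the two $d$-wave
channels. The bilayer result assumes constant interlayer couplings, and the
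stack has equally spaced planes, unlike YBa$_2$Cu$_3$O$_7$. The threshold
$J_2$ for a two-layer cell is explicit, but we have shown only that $J_*$ is
finite. We have not derived $J$ from a microscopic mechanism, nor examined
the surface gap suggested in Ref.~\cite{TB}. Whether any material lies in
the window is a question for experiment, and the leading low-temperature
specific heat will not answer it.

\begin{thebibliography}{99}

\bibitem{TB} A. M. Tikofsky and D. B. Bailey, \emph{Gapless time-reversal
symmetry breaking superconductivity}, arXiv:cond-mat/9501088.

\bibitem{Kuboki} K. Kuboki and P. A. Lee, \emph{Energy gap structure in
bilayer oxide superconductors}, arXiv:cond-mat/9501030.

\bibitem{Sarma} G. Sarma, J. Phys. Chem. Solids \textbf{24}, 1029 (1963).

\bibitem{Forbes} M. M. Forbes, E. Gubankova, W. V. Liu, and F. Wilczek,
\emph{Stability criteria for breached pair superfluidity},
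arXiv:hep-ph/0405059.

\bibitem{ABT} D. F. Agterberg, P. M. R. Brydon, and C. Timm,
\emph{Bogoliubov Fermi surfaces in superconductors with broken time-reversal
symmetry}, arXiv:1608.06461.

\bibitem{Kanasugi} S. Kanasugi and Y. Yanase, \emph{Anapole
superconductivity from ${\cal PT}$-symmetric mixed-parity interband
pairing}, arXiv:2107.07096.

\bibitem{Menke} H. Menke, C. Timm, and P. M. R. Brydon, \emph{Bogoliubov
Fermi surfaces stabilized by spin-orbit coupling}, arXiv:1909.10956.

\bibitem{Bhattacharya} A. Bhattacharya and C. Timm, \emph{Stability of
Bogoliubov Fermi surfaces within BCS theory}, arXiv:2301.10524.

\bibitem{Can} O. Can, T. Tummuru, R. P. Day, I. Elfimov, A. Damascelli, and
M. Franz, Nature Phys. \textbf{17}, 519 (2021).

\bibitem{Volkov} P. A. Volkov, J. H. Wilson, K. Lucht, and J. H. Pixley,
\emph{Magic angles and correlations in twisted nodal superconductors},
arXiv:2012.07860.

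\bibitem{Tummuru} T. Tummuru, \'E. Lantagne-Hurtubise, and M. Franz,
\emph{Twisted multilayer nodal superconductors}, arXiv:2202.08790.

\bibitem{Rojo} A. G. Rojo and A. J. Leggett, Phys. Rev. Lett. \textbf{67},
3614 (1991).

\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34},
251 (1973).

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun.
Math. Phys. \textbf{62}, 1 (1978).

\end{thebibliography}

\end{document}
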